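# Price Competition in an Oligopoly with Heterogeneous Capacities: Equilibrium Profits Are Not Unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bertrand–Edgeworth game, in which $n$ sellers with known capacities compete on price under efficient rationing. With two or three sellers, the capacities are known to determine the equilibrium profits. We show that this fails for every $n\ge4$. For every smooth, concave, strictly decreasing demand there is an open set of capacities on which the equilibrium profits of a seller fill an interval. The proof treats a seller who prices above a cutoff as unavailable to the sellers below it, which produces a game with privately known availability. We also prove, for any number of sellers, that two equilibrium profits of the same seller differ by a factor less than two. For inelastic demand we compute a continuum of equilibria with different profits in closed form.

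## I. Introduction

### The Research Challenges and Goals

We consider sellers of a single commodity who quote prices simultaneously and cannot sell more than their capacities. Buyers go to the cheapest seller first. A seller can therefore undercut her rivals and sell everything, or quote a high price and serve the demand that they leave. Because of this tradeoff, a Nash equilibrium (NE) often requires randomized prices [1], [2].

Many applications use this game only through its equilibrium profits. Examples are capacity investment [3], mergers [8], and pay-as-bid electricity auctions [17]. Such uses presuppose that the capacities determine the profits. This is true in a duopoly. It is also true in a triopoly, even though the NE strategies need not be unique there. To our knowledge, the question has remained undecided for four or more sellers.

The difficulty is that the NE of an asymmetric oligopoly can have gaps and interior atoms, and no general characterization is available. Our goal is to decide the question without such a characterization.

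### Contributions

We formulate the game in Section II. In Section III, we bound the profits in every NE for an arbitrary number of sellers. The profits of the two largest sellers are unique, and the profit of every other seller is determined up to a factor less than two (Theorem 1).

Section IV contains the main result (Theorem 2). For every regular demand function and every $n\ge4$, there is an open set of capacities with a continuum of NE profits. Thus uniqueness fails from four sellers on, and the failure requires neither equal capacities nor a special demand. In Section V, we give explicit equilibria for inelastic demand (Theorem 3). Section VI discusses consequences and limitations.

### Related Literature

The duopoly was solved in [2]–[4], and the symmetric oligopoly in [5]. The profit of the largest seller in an asymmetric oligopoly was found in [6], [7].

The closest works are those of Hirata [8] and of De Francesco and Salvadori [9]–[11]. The triopoly is analyzed in [8], [9], where the profit of each seller is determined. These papers discovered that the smallest seller can earn the most per unit of capacity. They also found continua of NE strategies when the largest seller can serve the market alone. We use both phenomena. In [10], a class of markets with large and small sellers is solved, and the profits are again the same in every NE. The general study [11] exhibits atoms, gaps, and asymmetric strategies of equal sellers, and describes the characterization as far from complete. Our contribution is to show that the freedom in the strategies reaches the profits.

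Our method comes from Lotfi and Sarkar [12], who study a duopoly in which each seller privately observes how many units she has. They order the price distributions by comparing profits *per available unit*, and then build the NE downward from the highest price. We apply their comparison across sellers in Section III. In Section IV, we build the top of a NE first and observe that the remainder is a game of their type, with several sellers.

In another line of work, competition is shaped by a graph of shared buyers [15], [16]. The constructions there rely on the freedom to choose the graph. Here all sellers face the same buyers and differ only in capacity.

## II. Market Model and Problem Formulation

### A. Market Model

There are $n\ge2$ sellers with capacities $k_1\ge\dots\ge k_n>0$. Their common unit cost is normalized to zero. Each quotes a price in $[0,v]$.

The demand $D$ is continuous, concave, nonincreasing and nonnegative on $[0,v]$. We call it *regular* if it is strictly decreasing, continuously differentiable on $(0,v)$, and $D(v)=0$. We call it *inelastic* if it is constant.

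Rationing is efficient. Suppose that seller $i$ quotes $p$, that the strictly cheaper sellers have total capacity $B$, and that the sellers quoting $p$, including $i$, have total capacity $C$. Then $i$ sells $k_i\min\{1,(D(p)-B)^+/C\}$.

**Terminology 1.** Let $K=\sum_ik_i$ and $K_{-1}=K-k_1$. Define
$$
\pi^*=\max_p\,p\,(D(p)-K_{-1}),\qquad \tau(p)=\frac{\pi^*}{p}-\big(D(p)-K_{-1}\big).
$$

Thus $\tau(p)$ is the amount that seller 1 must sell at price $p$, beyond what her rivals leave her, in order to earn $\pi^*$.

We assume $\pi^*>0$. Then $\tau$ is strictly convex and nonnegative. It has a single zero $p_H$, which attains $\pi^*$, and it is strictly decreasing on $(0,p_H]$. We also assume $D(p_H)<K$. These two assumptions select the capacities for which prices must be randomized [11].

**Terminology 2.** Let $p_L$ be the smallest price with $p\min\{k_1,D(p)\}=\pi^*$.

The function $p\min\{k_1,D(p)\}$ is concave and exceeds $\pi^*$ at $p_H$. Hence $0<p_L<p_H$, and the function exceeds $\pi^*$ throughout $(p_L,p_H]$.

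### B. Problem Formulation

We will also need a version of the game with *uncertain availability*. In it, prices are restricted to an interval $[0,w]$, and seller $j$ is available with probability $a_j>0$, independently of the others. Each seller observes only her own availability. An unavailable seller offers nothing. The original game has $w=v$ and all $a_j=1$.

**Terminology 3.** Let $\xi_j$ indicate that seller $j$ is available. Let $X_j$ be her random price, with $X_j=\infty$ if she is unavailable, and let $y_j(p)=\Pr(X_j\ge p)$. Define
$$
s_i(p)=\mathbb E\min\Big\{k_i,\Big(D(p)-\sum_{j\ne i}k_j\mathbf 1[X_j<p]\Big)^+\Big\}.
$$

The function $s_i$ is nonincreasing and left-continuous. It is an upper bound on the expected sales of seller $i$ at $p$, and it is exact when no rival has an atom at $p$. Since $D(p)>K_{-1}$ for $p\le p_H$,
$$
s_i(p)\ge k_i\,y_1(p)\qquad(i\ge2,\ p\le p_H).\tag{1}
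$$

**Definition 1.** A NE is a profile of independent price distributions from which no seller can profitably deviate. We write $\pi_i$ for the expected profit of seller $i$ when she is available, and $\rho_i=\pi_i/k_i$ for her *profit per unit*.

We ask whether $(\rho_1,\dots,\rho_n)$ is the same in all NE of the original game.

## III. Properties of a NE for an Arbitrary Number of Sellers

**Theorem 1.** *Every NE of the original game has the following properties.*

1. $\rho_1\le\rho_2\le\dots\le\rho_n$.
2. $\pi_1=\pi^*$ *and* $\rho_2=p_L$.
3. *The sellers with $\rho_i>p_L$ have total capacity at most $K-D(p_L)$.*
4. $p_L\le\rho_i\le p_L\,(2-p_L/p_H)$ *for all* $i\ge2$.

*In particular, two NE profits of the same seller differ by a factor less than two.*

Results like parts 1–3 appear in [6]–[11]. We claim no novelty for them and include short proofs for completeness. We have not found the upper bound of part 4 in the literature. Appendix D shows that its constant 2 cannot be lowered.

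### A. Two Facts Used in All Sections

The following lemma is proved in Appendix A.

**Lemma 1.** *Consider a NE, with or without uncertain availability.*

1. *We have $\pi_i\ge p\,s_i(p)$ for every admissible $p$, with equality for almost every price that $i$ quotes. In particular, $i$ does not quote prices below $\rho_i$.*
2. *Let $G$ be a nonempty set of sellers, and let $\bar p$ be the highest point in their supports. Then some $j\in G$ satisfies*
$$
\pi_j\le\bar p\;\mathbb E\min\Big\{k_j,\Big(D(\bar p)-\sum_{l\in G\setminus\{j\}}k_l\xi_l\Big)^+\Big\}.
$$

### B. Smaller Sellers Earn at Least as Much per Unit

**Property 1.** *If $k_i\ge k_j$, then $\rho_i\le\rho_j$.*

A smaller seller can copy the lowest price of a larger one, and she then fills a weakly larger fraction of her capacity.

*Proof.* Let $p$ be the lowest point in the support of $i$. Lemma 1 and the monotonicity of $s_i$ give $\pi_i\le p\,s_i(p)$. Seller $i$ is never cheaper than $p$. So in every realization, the demand left for $j$ at $p$ is at least the demand left for $i$. For $R\ge0$, the ratio $\min\{k,R\}/k$ is nonincreasing in $k$. Therefore $\rho_j\ge p\,s_j(p)/k_j\ge p\,s_i(p)/k_i\ge\rho_i$. ∎

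### C. The Profits of the Two Largest Sellers Are Unique

We use the following identity, whose right side is nondecreasing in $k$:
$$
\frac{\min\{k,(k-x)^+\}}{k}=\Big(1-\frac{x^+}{k}\Big)^+.\tag{2}
$$

**Property 2.** *We have $\pi_1=\pi^*$, and no seller prices above $p_H$.*

*Proof.* Quoting $p_H$ guarantees $\pi^*$ to seller 1. Apply part 2 of Lemma 1 to the set of all sellers. Property 1 and (2), with $x=K-D(\bar p)$, give
$$
\frac{\pi^*}{k_1}\le\rho_1\le\rho_j\le\frac{\bar p\,(D(\bar p)-K_{-1})^+}{k_1}\le\frac{\pi^*}{k_1}.
$$
Equality holds throughout, so $\pi_1=\pi^*$ and $\bar p=p_H$. ∎

**Property 3.** *We have $\rho_2=p_L$. The set $S=\{i:\rho_i>p_L\}$ has total capacity at most $K-D(p_L)$.*

*Proof.* Prices below $p_L$ give seller 1 less than $\pi^*$, so $y_1(p_L)=1$. By (1), $\rho_2\ge p_L$. Suppose that $\rho_2>p_L$. By Property 1, no rival of seller 1 prices below $\rho_2$. Seller 1 then earns more than $\pi^*$ slightly above $p_L$, a contradiction.

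Now suppose that $S$ has capacity greater than $K-D(p_L)$. Take $p$ slightly above $p_L$. Members of $S$ do not price at or below $p$, and $D(p)$ covers the capacity of all other sellers. So seller 2 sells out at $p$, which contradicts $\rho_2=p_L$. ∎

### D. No Seller Earns Twice the Lowest Price per Unit

**Property 4.** *For $i\ge2$, we have $\rho_i\le p_L(2-p_L/p_H)$.*

Seller $i$ sells either because she undercuts seller 1 or because demand remains after seller 1 is served. The profit of seller 2 limits the first source of sales, and the profit of seller 1 limits the second.

*Proof.* Fix $p\in[p_L,p_H]$. By (1) and Property 3, $y_1(p)\le p_L/p$. Let
$$
R=D(p)-\sum_{j\ne1,i}k_j\mathbf 1[X_j<p].
$$
Applying (2) with $x=k_1+k_i-R$ gives
$$
\mathbb E\,\frac{\min\{k_i,(R-k_1)^+\}}{k_i}\le\mathbb E\,\frac{\min\{k_1,(R-k_i)^+\}}{k_1}\le\frac{s_1(p)}{k_1}\le\frac{\rho_1}{p}\le\frac{p_L}{p}.
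$$
The left side is the fraction of her capacity that $i$ sells when seller 1 is cheaper. By independence,
$$
\frac{s_i(p)}{k_i}\le y_1+(1-y_1)\frac{p_L}{p}\le1-\Big(1-\frac{p_L}{p}\Big)^2.
$$
Hence $p\,s_i(p)/k_i\le p_L(2-p_L/p)$. Seller $i$ quotes only prices in $[p_L,p_H]$, so Lemma 1 completes the proof. ∎

### E. Proof of Theorem 1

Part 1 is Property 1. Parts 2 and 3 follow from Properties 2 and 3. Part 4 follows from parts 1 and 2 and Property 4. ∎

## IV. A Continuum of Profits when $n\ge4$

**Theorem 2.** *Let $D$ be any regular demand and let $n\ge4$. There is a nonempty open set of capacity vectors, each of which admits numbers $\rho^-<\rho^+$ with the following properties.*

1. *For every $t\in(\rho^-,\rho^+)$, there is a NE with $\rho_n=t$.*
2. *There is a NE with $\rho_i\le\rho^-$ for all $i\ge4$, and another with $\rho_i\ge\rho^+$ for all $i\ge4$. Sellers 1, 2 and 3 earn the same in both.*

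We first explain the idea. At high prices, seller 1 can serve the whole demand. Her profit there depends on sellers 2 and 3 only through the sum $k_2y_2+k_3y_3$, so this sum can be split freely between them. At slightly lower prices, a small seller can sell after seller 1, provided that both 2 and 3 are more expensive. She therefore cares about the product $y_2y_3$, which changes with the split.

The proof consists of four steps.

1. The split defines a game with uncertain availability below a cutoff price (Section IV-A).
2. In every NE of that game, the three largest sellers earn $p_L$ per unit (Property 5).
3. Every such NE extends to a NE of the original game (Property 6).
4. The profits of the small sellers depend on the split (Properties 7 and 8).

### A. The Game Below the Cutoff

We call sellers $4,\dots,n$ *small*. Define
$$
\varepsilon=k_4+\dots+k_n,\qquad\sigma(p)=D(p)-k_1,\qquad h(p)=1-\frac{p_L}{p}.
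$$
We assume
$$
D(p_L)>K-k_3.\tag{C1}
$$
Then $p_L=\pi^*/k_1$, and therefore
$$
k_1h(p)=K_{-1}-\tau(p)-\sigma(p),\qquad\tau(p_L)=K-D(p_L)<k_3.\tag{3}
$$
Define the prices $p_0$, $p_\varepsilon$ and $p_*$ by
$$
\sigma(p_0)=0,\qquad\sigma(p_\varepsilon)=\varepsilon,\qquad\sigma(p_*)=k_3.
$$
By (C1), all three exist and exceed $p_L$. We also assume
$$
p_0<p_H\quad\text{and}\quad\tau(p_0)>\varepsilon.\tag{C2}
$$
The *cutoff* is the price $w\in(p_0,p_H)$ with $\tau(w)=\tau(p_0)-\varepsilon$.

**Definition 2.** For $\theta\in[0,1]$, let $\Gamma(\theta)$ be the game with prices in $[0,w]$ and availability probabilities
$$
a_1=h(w),\qquad a_2=1-\frac{\theta\,\tau(w)}{k_2},\qquad a_3=1-\frac{(1-\theta)\,\tau(w)}{k_3},\qquad a_i=1\quad(i\ge4).
$$

These probabilities are positive by (3). For every $\theta$, the expected available capacity of sellers $2,\dots,n$ is $K_{-1}-\tau(w)$.

### B. The Three Largest Sellers Earn $p_L$ per Unit

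**Property 5.** *In every NE of $\Gamma(\theta)$, we have $\rho_1=\rho_2=\rho_3=p_L$, and $\rho_i\ge p_L$ for all $i$.*

Quoting the cutoff secures $p_L$ per unit. We show that some seller earns no more than that. By (C1), competition at the lowest prices needs all three large sellers, so none of them can earn more.

*Proof.* **Step 1: $\rho_i\ge p_L$ for all $i$.** For $p\in[p_0,w]$ we have $K_{-1}<D(p)\le k_1$. Hence
$$
s_1(w)\ge D(w)-K_{-1}+\tau(w)=\pi^*/w.
$$
For $i\ge2$, (1) gives $s_i(w)\ge k_i(1-a_1)=k_ip_L/w$. Lemma 1 proves the claim. In particular, nobody prices below $p_L$.

**Step 2: some seller has $\rho_j\le p_L$.** Let $\bar p$ be the highest point in all the supports.

First suppose that $\bar p\ge p_0$. Apply part 2 of Lemma 1 to the set of all sellers. If $j=1$, then $\tau(w)\le\tau(\bar p)$ gives
$$
\pi_1\le\bar p\,\big(D(\bar p)-K_{-1}+\tau(w)\big)\le\pi^*.
$$
If $j\ge2$, then no demand remains when seller 1 is available. So $\rho_j\le\bar p\,(1-a_1)\le p_L$.

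Next suppose that $\bar p<p_0$. Apply part 2 of Lemma 1 to $G=\{1,2,3\}$, and let $p\in[p_L,p_0)$ be the highest point in their supports. If $j=1$, then
$$
\pi_1\le p\,\big(D(p)-k_2a_2-k_3a_3\big)=p\,\big(D(p)-K_{-1}+\tau(p_0)\big)\le\pi^*.
$$
Otherwise write $\{j,l\}=\{2,3\}$. The lemma gives
$$
\rho_j\le p\,\big[1-a_1\big(1-f(\sigma(p))\big)\big],\qquad f(x)=\frac{\mathbb E\,(x-k_l\xi_l)^+}{k_j}.\tag{4}
$$
Let $W=K_{-1}-\tau(p_0)$. By (3), $W=k_1h(p_0)$ and $W>k_2\ge k_l$. Thus
$$
k_jf(W)=W-k_la_l\le W-k_l+\tau(w)=k_j.
$$
Since $f$ is convex and $f(0)=0$, we obtain $f(x)\le x/W$ on $[0,W]$.

By (3) and $\tau(p)\ge\tau(p_0)$, we also have $0\le k_1h(p)\le W-\sigma(p)$. So $\sigma(p)\in[0,W]$, and
$$
h(p)\le h(p_0)\Big(1-\frac{\sigma(p)}{W}\Big)\le a_1\big(1-f(\sigma(p))\big).
$$
Substituting in (4) gives $\rho_j\le p\,(1-h(p))=p_L$.

**Step 3.** Suppose that $\rho_j>p_L$ for some $j\le3$. By (C1), there is an admissible price $p\in(p_L,\rho_j)$ with $D(p)\ge K-k_3\ge K-k_j$. Seller $j$ never prices at or below $p$, so any other seller who quotes $p$ sells out. Then every seller earns more than $p_L$ per unit, contradicting Step 2. ∎

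### C. Every NE Below the Cutoff Extends to the Original Game

**Property 6.** *For every NE of $\Gamma(\theta)$, the original game has a NE with the same $(\rho_1,\dots,\rho_n)$.*

We replace the event that a seller is unavailable with the event that she prices above the cutoff.

*Proof.* With probability $a_i$, seller $i$ uses her strategy from $\Gamma(\theta)$. With the remaining probability she prices in $(w,p_H]$, in such a way that on this interval
$$
y_1(p)=\frac{p_L}{p},\qquad y_2(p)=\frac{\theta\,\tau(p)}{k_2},\qquad y_3(p)=\frac{(1-\theta)\,\tau(p)}{k_3}.
$$
These functions are continuous and nonincreasing, and they tend to $1-a_i$ as $p\downarrow w$. The only atom above $w$ is that of seller 1 at $p_H$.

More expensive rivals do not affect a seller's sales. So every price $p\le w$ yields the same profit as in $\Gamma(\theta)$.

For $p\in(w,p_H]$, we have $K_{-1}<D(p)<k_1$. Therefore
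$$
s_1(p)=D(p)-K_{-1}+\tau(p)=\frac{\pi^*}{p},\qquad s_i(p)=k_iy_1(p)=\frac{k_ip_L}{p}\quad(i\ge2).
$$
No price in this interval yields more than $p_L$ per unit. Almost every price that sellers 1, 2 and 3 quote there yields exactly $p_L$ per unit.

Above $p_H$, seller 1 earns at most $\pi^*$ and the others earn nothing. By Property 5, every seller is playing a best response, and her profit is unchanged. ∎

### D. The Split Changes the Profits of the Small Sellers

Define
$$
\rho^+=\frac{p_\varepsilon}{w}\Big(p_L+(w-p_L)\frac{\tau(w)^2}{4k_2k_3}\Big),\qquad
\rho^-=p_*+\frac{\tau(p_L)-\tau(w)}{|D'(p_*)|}.
$$

**Property 7.** *In every NE of $\Gamma(1/2)$, every small seller has $\rho_i\ge\rho^+$.*

*Proof.* At the price $p_\varepsilon$, a small seller sells out if seller 1 is unavailable. She also sells out if both 2 and 3 are unavailable, because $D(p_\varepsilon)=k_1+\varepsilon$. Hence
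$$
\rho_i\ge p_\varepsilon\big[1-a_1+a_1(1-a_2)(1-a_3)\big]=\rho^+.\qquad∎
$$

**Property 8.** *In every NE of $\Gamma(1)$, every small seller has $\rho_i\le\rho^-$.*

When $\theta=1$, seller 2 is often absent. If seller 3 were often expensive as well, seller 1 would earn more than $\pi^*$. So $y_3$ must be small at prices above $p_*$.

*Proof.* We bound $p\,s_i(p)/k_i$ at every $p\le w$. By (1) and Property 5, $y_1(p)\le p_L/p$.

If $p\le p_*$, the profit per unit is at most $p_*\le\rho^-$. If $p\ge p_0$, it is at most $p\,y_1(p)\le p_L$.

Now let $p_*<p<p_0$, so that $0<\sigma<k_3$. We omit the argument $p$. A small seller sells nothing when sellers 1 and 3 are both cheaper. Therefore
$$
\frac{p\,s_i}{k_i}\le p\,\big[y_1+(1-y_1)y_3\big]\le p_L+(p-p_L)y_3\le p_*+(p-p_*)y_3.\tag{5}
$$
Let $B=k_2\mathbf 1[X_2<p]+k_3\mathbf 1[X_3<p]$. Either $B=0$ or $B>\sigma$, so
$$
s_1\ge k_1-\varepsilon-\mathbb E(B-\sigma)^+=D(p)-K_{-1}+k_2y_2+k_3y_3-\sigma y_2y_3.
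$$
By Property 5, $s_1\le\pi^*/p$. Hence
$$
k_2y_2+k_3y_3-\sigma y_2y_3\le\tau(p)\le\tau(p_L).
$$
Since $\theta=1$, we have $k_2y_2\ge k_2(1-a_2)=\tau(w)$. It follows that
$$
(k_3-\sigma)\,y_3\le\tau(p_L)-\tau(w).
$$
By concavity, $k_3-\sigma=D(p_*)-D(p)\ge|D'(p_*)|(p-p_*)$. Substituting in (5) gives the bound $\rho^-$. ∎

The next lemma supplies the equilibria. It is proved in Appendix B.

**Lemma 2.** *Every game $\Gamma(\theta)$ has a NE. If $\rho^-<t<\rho^+$, then for some $\theta\in[1/2,1]$ the game $\Gamma(\theta)$ has a NE with $\rho_n=t$.*

### E. Proof of Theorem 2

By Properties 5–8 and Lemma 2, it suffices to find an open set of capacities that satisfy (C1), (C2) and $\rho^-<\rho^+$. These conditions, and the standing assumptions of Section II, are strict inequalities between continuous functions of $(k_1,k_2,k_3,\varepsilon)$. The functions remain defined and continuous at $\varepsilon=0$, where $w=p_\varepsilon=p_0$. So it suffices to satisfy them at one point with $\varepsilon=0$.

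Let $k_2=k_3=\kappa$ be small. This fixes $\pi^*>0$, $p_H$ and $\tau$. Choose $p_L<p_H$ with $\tau(p_L)=0.9\kappa$, and set $k_1=\pi^*/p_L$. Then
$$
D(p_L)=k_1+1.1\kappa.
$$
So this $p_L$ agrees with Terminology 2, and both (C1) and $D(p_H)<K$ hold.

Let $p^m\in(0,v)$ maximize $pD(p)$, and let $g=-D'(p^m)=D(p^m)/p^m>0$. As $\kappa\to0$, we have $\pi^*\to p^mD(p^m)$ and $p_H\to p^m$. The function $\tau$ converges to a function that is positive except at $p^m$. Hence $p_L\to p^m$ and $k_1\to D(p^m)$. In particular, $k_1>\kappa$ for small $\kappa$.

The mean value theorem now gives
$$
p_0-p_L=(1.1+o(1))\frac{\kappa}{g},\qquad p_*-p_L=(0.1+o(1))\frac{\kappa}{g}.
$$
Moreover, $\tau'(p)=-\pi^*/p^2-D'(p)$ tends to zero uniformly on $[p_L,p_0]$. So $\tau=(0.9+o(1))\kappa>0$ on this interval. Since $\tau(p_H)=0$, this proves (C2). Finally,
$$
\rho^+-p_L=\Big(1.1\cdot\frac{0.81}{4}+o(1)\Big)\frac{\kappa}{g},\qquad\rho^--p_L=(0.1+o(1))\frac{\kappa}{g}.
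$$
The first constant exceeds $0.22$, so $\rho^-<\rho^+$ for small $\kappa$.

Fix such a $\kappa$. All the conditions then hold for every ordered capacity vector sufficiently close to $(k_1,\kappa,\kappa,0,\dots,0)$. The vectors with distinct positive entries among these form the required open set. ∎

## V. The Inelastic Setting

We now consider a fixed demand and a price cap, as in [12]. In this setting the equilibria can be written down explicitly.

**Theorem 3.** *Let $v=1$, $D\equiv2.3$ and $n\ge4$. Let $k_1=2.2$, $k_2=k_3=1$ and $k_4+\dots+k_n=\varepsilon=0.1$, so that $p_L=1/11$. For every $r\in[1.115,\,1.155]$, there is a NE with $\rho_1=\rho_2=\rho_3=p_L$ and $\rho_i=rp_L$ for all $i\ge4$.*

We index the prices in $[p_L,1]$ by $m=k_1(1-p_L/p)\in[0,2]$. The free parameter $\alpha\in[0.7,1]$ is the probability that seller 2 places on the highest prices, which seller 3 avoids. Let $\beta=(1-\alpha)^2$ and $\nu=(1-\varepsilon\alpha)^2$, and define
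$$
r(\alpha)=\max_{0\le m\le1}\frac{k_1-m(\alpha m+\beta)/\nu}{k_1-m}.\tag{6}
$$
Write $r=r(\alpha)$, and let $m_1$ be the maximizer. Set $c=(r-1)k_1$ and $m_0=(1-\alpha)(2-\varepsilon-\varepsilon\alpha)$. Define
$$
Q(m)=\frac{m(\alpha m+\beta)}{rm-c},\qquad
N(m)=\begin{cases}1-\varepsilon\alpha,&m\le m_1,\\ \min\{1,\sqrt{Q(m)}\},&m\ge m_1.\end{cases}
$$
All small sellers use the same function $y_i=z$. The strategies are as follows.

| Range | $y_2$ | $y_3$ | $z$ |
|---|---|---|---|
| $2-\alpha\le m\le2$ | $2-m$ | $0$ | $0$ |
| $m_0\le m\le2-\alpha$ | $\alpha$ | $\frac1\alpha\big(1-\frac{\alpha m+\beta}{N}\big)$ | $\frac{1-N}{\varepsilon\alpha}$ |
| $0\le m\le m_0$ | $y$ | $y$ | $1$ |

In the last row, $y\in[\alpha,1]$ solves $(1-y)(2-\varepsilon-\varepsilon y)=m$. In all rows, seller 1 uses
$$
y_1=1-\frac{A}{k_1},\qquad A=\frac{m}{1-\varepsilon y_2z}.
$$

Appendix C verifies that this profile is a NE in which the small sellers earn $r(\alpha)p_L$ per unit. It also shows that $r(\alpha)$ covers the stated interval.

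## VI. Applications and Discussion

Models of capacity investment usually replace the pricing stage with its equilibrium profits. By Theorem 2, with four or more sellers this replacement requires a rule for selecting a NE. The same holds for merger comparisons that involve small sellers. Arguments that use only the profits of the two largest sellers are unaffected, by Theorem 1.

Theorem 3 can be read as a pay-as-bid procurement auction with four suppliers, each of whom submits one price. The three largest suppliers are indifferent among the equilibria. Yet their choice moves the premium of the smallest supplier over $p_L$ from 11.5% to 15.5%, and it changes the buyer's expected payment.

The two constructions have different limitations. Theorem 2 holds on an open set, but its proof makes all rivals of seller 1 small, so the interval it provides is short. Theorem 3 gives a larger interval, but it uses $k_2=k_3$.

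## VII. Conclusion

We showed that the capacities do not determine the equilibrium profits of the Bertrand–Edgeworth game when there are four or more sellers. For every regular demand, the profits form a continuum on an open set of capacities. We also showed that the indeterminacy is always less than a factor of two. Theorems 1 and 3 place the largest possible ratio between two NE profits of one seller between 1.035 and 2. Finding its exact value is a direction for future work.

## Appendix A: Proof of Lemma 1

*Part 1.* Approach $p>0$ from below through prices at which no rival has an atom. By left-continuity, the profits converge to $p\,s_i(p)$. So $\pi_i\ge p\,s_i(p)$, and this is trivial for $p=0$.

Almost every quoted price earns $\pi_i$, and no price $p$ earns more than $p\,s_i(p)$. This gives the equality. The last statement follows from $s_i\le k_i$.

*Part 2.* The case $\bar p=0$ is trivial, so let $\bar p>0$.

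Suppose that no member of $G$ has an atom at $\bar p$. Choose $j\in G$ whose support contains $\bar p$. Part 1 and left-continuity give $\pi_j=\bar p\,s_j(\bar p)$. Every available member of $G$ is almost surely cheaper than $\bar p$, which gives the bound.

Suppose instead that $j\in G$ has an atom at $\bar p$. By part 1, her actual expected sales at $\bar p$ equal $s_j(\bar p)$. Let $R$ be the demand left by strictly cheaper sellers, and let $C$ be the tied capacity, including $k_j$. Then, almost surely,
$$
k_j\min\{1,R/C\}=\min\{k_j,R\}.
$$
This forces $R=0$, $R\ge C$, or $C=k_j$. In each case she sells what she would sell if all ties were broken against her. Under that rule, every other available member of $G$ is served before her. The bound follows. ∎

## Appendix B: Proof of Lemma 2

We discretize the prices and pass to the limit. The limit argument is standard for discontinuous games [13], [14]. The only addition is a player who adjusts $\theta$.

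Restrict the prices to $\{0,w/M,\dots,w\}$. Consider pairs $(\mu,\theta)$, where $\mu$ is a mixed profile on this grid and $\theta\in[1/2,1]$. Map such a pair to the set of pairs $(\mu',\theta')$ in which

- each $\mu_i'$ is a best response to $\mu_{-i}$ on the grid in $\Gamma(\theta)$, and
- $\theta'$ maximizes $\theta'\cdot(\rho_n(\mu,\theta)-t)$ over $[1/2,1]$.

Kakutani's theorem gives a fixed point $(\mu^M,\theta^M)$. Pass to a subsequence along which $\mu^M\to\mu$ weakly, $\theta^M\to\theta$, and the profits converge to numbers $\bar\pi_i$. Let $\pi_i$ and $s_i$ refer to the profile $\mu$ in $\Gamma(\theta)$.

Suppose that no $\mu_j$ has an atom at $p$. Then the profit from the grid point nearest to $p$ converges to $p\,s_i(p)$. By left-continuity,
$$
\bar\pi_i\ge\sup_{p\le w}p\,s_i(p)\ge\pi_i.\tag{7}
$$

Next, fix the set of available sellers. Their total revenue is a continuous function of their prices. Indeed, it is continuous for each fixed order of service, and all orders consistent with a tie give the same total. The expected total revenue equals $\sum_ia_i\pi_i$, so
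$$
\sum_ia_i\bar\pi_i=\sum_ia_i\pi_i.
$$
Since every $a_i$ is positive, equality holds throughout (7). Thus $\mu$ is a NE of $\Gamma(\theta)$, and the profits converge to its profits.

If $\rho_n>t$, then $\theta^M=1$ for large $M$. Property 8 then gives $\rho_n\le\rho^-<t$, a contradiction. If $\rho_n<t$, then $\theta^M=1/2$ for large $M$. Property 7 then gives $\rho_n\ge\rho^+>t$, again a contradiction. Hence $\rho_n=t$.

The same limit argument with $\theta$ held fixed proves the first statement. ∎

## Appendix C: Proof of Theorem 3

**1) The parameters.** For $\alpha\in[0.7,1]$ we have
$$
0.81\le\nu\le0.8649,\qquad\beta\le0.09,\qquad\alpha+\beta\ge0.79,\qquad\alpha/2+\beta\le1/2.
$$
So the ratio in (6) equals 1 at $m=0$, exceeds $1.11$ at $m=1/2$, and is below $1.08$ at $m=1$. Hence $r>1.11$ and $m_1\in(0,1)$.

The quadratic $m(\alpha m+\beta)-\nu(rm-c)$ is nonnegative on $[0,1]$ and vanishes at $m_1$. Therefore
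$$
m(\alpha m+\beta)-\nu(rm-c)=\alpha(m-m_1)^2.\tag{8}
$$
It follows that $rm_1>c$. It also follows that
$$
2\alpha m_1=\nu r-\beta>0.8>3.66\,\alpha(1-\alpha)\ge2\alpha m_0,
$$
so $m_0<m_1$.

By (8), $Q(m)=\nu+\alpha(m-m_1)^2/(rm-c)$, which increases from $\nu$ for $m\ge m_1$. Since $\alpha(2-\alpha)+\beta=1$ and $0<r(2-\alpha)-c<2-\alpha$, we have $Q(2-\alpha)>1$. So $N$ is continuous and nondecreasing. It rises from $1-\varepsilon\alpha$ to $1$ on an interval $[m_1,m_2]$ with $m_2<2-\alpha$.

**2) The strategies are distributions.** Substitution shows that the rows of the table agree at their common endpoints. In the middle row,
$$
1-\alpha y_3=\frac{\alpha m+\beta}{N},\qquad A=\frac mN.
$$
Both increase in $m$ where $N$ is constant. On $[m_1,m_2]$, their squares are
$$
(\alpha m+\beta)\Big(r-\frac cm\Big)\qquad\text{and}\qquad\frac{m\,(rm-c)}{\alpha m+\beta},
$$
which also increase. In the first row, $A=m$. In the last row, $y$ decreases in $m$, and
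$$
A=(1-y)+(1-\varepsilon)\frac{1-y}{1-\varepsilon y}
$$
decreases in $y$.

Thus $y_1,y_2,y_3,z$ are continuous and nonincreasing, and all equal 1 at $m=0$. The only atom is that of seller 1 at $p=1$, with mass $1/11$.

**3) No seller gains by deviating.** Prices below $p_L$ yield less than $p_L$ per unit. For $p\ge p_L$, the rationing rule gives
$$
\frac{p\,s_i(p)}{k_i}=p_L\,\frac{k_1-\lambda_i}{k_1-m},
$$
where
$$
\begin{aligned}
\lambda_1&=2-y_2-y_3-\varepsilon z(1-y_2y_3),&\qquad\lambda_2&=A(1-\varepsilon y_3z),\\
\lambda_3&=A(1-\varepsilon y_2z),&\lambda_i&=A(1-y_2y_3)\quad(i\ge4).
\end{aligned}
$$
Here we used the fact that seller 1 leaves a demand of exactly $\varepsilon$. We need $\lambda_i\ge m$ for $i\le3$ and $\lambda_i\ge rm-c$ for $i\ge4$, with equality on the supports.

*Seller 1.* We have $\lambda_1=m$ in every row. In the middle row, this follows from
$$
\alpha\lambda_1=N(1-\alpha y_3)-\beta=\alpha m.
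$$

*Sellers 2 and 3.* By the definition of $A$, $\lambda_3=m$. Since $y_3\le y_2$, we have $\lambda_2\ge m$. Equality holds in the first and last rows, which are the only rows where $y_2$ varies.

*Small sellers.* In the first row, $\lambda_i=m\ge rm-c$. In the middle row, $\lambda_i=m(\alpha m+\beta)/N^2$. This is at least $rm-c$ by (8) when $m\le m_1$, and by $N^2\le Q$ when $m\ge m_1$. Equality holds on $[m_1,m_2]$, which is their support.

In the last row, their profit per unit divided by $p_L$ is
$$
1+\frac{2-\varepsilon-\varepsilon y}{k_1-m}\cdot\frac{(1-y)\,y\,(y-\varepsilon)}{1-\varepsilon y}.
$$
The first fraction decreases in $y$. For $0.7\le y<1$, the logarithmic derivative of the second is at most
$$
-\frac1{0.3}+\frac1{0.7}+\frac1{0.6}+\frac{0.1}{0.9}<0.
$$
So the profit in this row is largest at $m=m_0$, which the middle row covers.

**4) The range of profits.** The function $r(\alpha)$ is continuous. Taking $m=0.65$ in (6) gives $r(0.7)>1.155$. The quadratic $m^2/0.81-1.115\,m+0.253$ has a negative discriminant, which gives $r(1)<1.115$. The intermediate value theorem completes the proof. ∎

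## Appendix D: The Constant in Theorem 1 Cannot Be Lowered

Let $0<\delta<1/4$, $v=1$, $D\equiv1+2\delta$, and $(k_1,k_2,k_3)=(1,1,\delta)$. Then $p_L=\delta$. Index the prices by $x=\delta/p\in[\delta,1]$, and define
$$
x_0=2\sqrt{\delta(1-\delta)},\qquad r=\frac2{1+x_0},\qquad R(x)=\frac{1-x}{\sqrt{1-rx}}\quad(x<1/r).
$$
The function $R$ decreases on $[\delta,x_0]$, and $R(\delta)>1-\delta$. Its minimum is $R(x_0)=1-2\delta$.

Let $N=\min\{1-\delta,R\}$ for $x\le x_0$, and $N=1-2\delta$ for $x\ge x_0$. Sellers 1 and 2 use the distribution function $F=(1-x)/N$. Seller 3 uses $y_3=(1-\delta-N)/\delta$. These define atomless distributions on $[\delta,1]$.

Each large seller sells $1-FN=x$ in expectation, so she earns $\delta$ at every price in $[\delta,1]$. Seller 3 earns $p(1-F^2)$ per unit. Since $N\le R$ wherever $R$ is defined, we have $F^2\ge1-rx$ throughout, with equality on her support. Lower prices yield less for every seller.

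The profile is therefore a NE with $\rho_3=rp_L$, and $r\to2$ as $\delta\to0$. ∎
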